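\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lam}{\mathcal{L}}
\newcommand{\kept}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Additive Guarantee\\
for Laminar Crossing Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterative relaxation is the standard tool for network design under degree
constraints. Bansal, Khandekar, K\"onemann, Nagarajan and Peis used it to obtain
a $(1,b+O(\log n))$-approximation for the minimum crossing spanning tree problem
with bounds on a laminar family of cuts. We give a short, self-contained proof of
their theorem.
\begin{itemize}
\item In each round, one greedy scan selects a few of the original cuts.
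Re-solving the LP with these cuts held at their current values halves the number
of fractional edges and changes every cut of the family by at most $15$. The
resulting tree costs at most the LP optimum and exceeds each bound by at most
$15\log_2(4n)$.
\item The same argument handles lower bounds, arbitrary matroids, and several
laminar families at once.
\end{itemize}
\end{abstract}

\section{Introduction}

Many of the strongest results in degree-constrained network design come from one
scheme: compute an extreme point of a linear program, fix its integral variables,
discard a constraint that can no longer be violated by much, and repeat. The
scheme grew out of Jain's iterative rounding~\cite{J01}. Its best-known success
is the bounded-degree spanning tree algorithm of Singh and Lau~\cite{SL07}, which
loses nothing in cost and one unit in degree.

That analysis relies on each edge appearing in only two degree constraints. When
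the bounds are placed on the cuts of a laminar family, an edge may appear in
$\Omega(n)$ of them. Bansal, Khandekar, K\"onemann, Nagarajan and
Peis~\cite{BKKNP} showed that an additive violation of $O(\log n)$ is still
achievable, with no loss in cost. In this paper we prove their theorem with a
simpler algorithm and a much shorter analysis.

\medskip\noindent{\bf Notation.}
Throughout, $G=(V,E)$ is a connected loopless graph on $n\ge2$ vertices. We write
$\delta(S)$ for the edges with exactly one endpoint in $S$, and $E(S)$ for those
with both. For $x\in\R^E$ and $H\subseteq E$, let $x(H)=\sum_{e\in H}x_e$. An
edge $e$ is \emph{fractional} in $x$ if $0<x_e<1$. The incidence vector of an
edge set $H$ is $\chi_H$, and that of a single edge $e$ is $\chi_e$. A family of
nonempty vertex sets is \emph{laminar} if any two members are disjoint or nested.
Such a family has fewer than $2n$ members. We let $P$ be the convex hull of the
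incidence vectors of spanning trees. By Edmonds' theorem~\cite{E71},
\[
P=\{x\in\R^E_{\ge0} : x(E)=n-1,\ \ x(E(U))\le |U|-1\ \text{ for all }
\emptyset\ne U\subseteq V\}.
\]

\subsection{Results, Techniques and Outline}

\paragraph{Laminar MCST.}
An instance of the \emph{laminar minimum crossing spanning tree} problem consists
of $G$, edge costs $c$, a laminar family $\lam$, and a bound $b(S)$ for each
$S\in\lam$. We seek a cheapest spanning tree $T$ with $|T\cap\delta(S)|\le b(S)$
for all $S\in\lam$. The natural relaxation is
\begin{equation}\label{lp}
\min\,\{c^{\top}x : x\in P,\ \ x(\delta(S))\le b(S)\ \text{ for all }S\in\lam\}.
\end{equation}
In Section~\ref{sec:tree} we prove the main theorem of~\cite{BKKNP} in the
following explicit form.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, whenever \eqref{lp} is
feasible, finds a spanning tree $T$ whose cost is at most the optimum
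of~\eqref{lp} and which satisfies
\[
|T\cap\delta(S)|\le b(S)+15\log_2(4n)\qquad\text{for all }S\in\lam .
\]
\end{theorem}

The algorithm of~\cite{BKKNP} alters the laminar family permanently. One kind of
step deletes the children of many sets, and another merges pairs of sibling
leaves into new constraints. An original cut comes to be represented by many
later constraints, whose errors could add up. To control this, the proof orders
the siblings and establishes a stronger statement about all runs of consecutive
siblings, by a backward induction with cases for the two kinds of step.

We never alter the family. Each round chooses a small subfamily \emph{afresh}
from $\lam$ and holds those cuts at their \emph{current} values. Up to a bounded
number of terms, any other cut is a sum of chosen cuts. This sum may be long, but
each chosen cut has error exactly zero in that round, so the length does not
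matter. We can therefore analyze one round in isolation. There are no merged
constraints, sibling orders or strengthened induction hypothesis, and no
uncrossing is needed. Apart from Edmonds' description of $P$, the only outside
result we use is that linear programs over $P$ are solvable in polynomial time.

\paragraph{Matroids and several families.}
The proof uses only one exchange property of spanning trees, and it bounds the
error in both directions. This gives the following extension, proved in
Section~\ref{sec:ext}.

\begin{theorem}\label{thm:ext}
Let $M$ be a matroid on $E$, given by an independence oracle, and let $\lam$ be a
union of $h\ge1$ given laminar families on $V$. Suppose that some point $x$ of
the base polytope of $M$ satisfies $a(S)\le x(\delta(S))\le b(S)$ for all
$S\in\lam$. Then one can find in polynomial time a basis that costs no more than
any such point and violates each lower and upper bound by at most
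$(16h-1)\log_2(4hn)$.
\end{theorem}

\subsection{Related Work}

For bounds on arbitrary edge sets, Kir\'aly, Lau and Singh~\cite{KLS08} obtained
an additive violation of $\Delta-1$, where $\Delta$ is the largest number of
constraints containing one edge. Olver and Zenklusen~\cite{OZ18} showed that an
additive violation of $\rho\log n/\log\log n$ is NP-hard to achieve for some
constant $\rho>0$, even when $\lam$ is a chain. Constant \emph{multiplicative}
violation is known for chains~\cite{OZ18} and for laminar families~\cite{KO23},
and Blauth and Zenklusen~\cite{BZ26} recently achieved it with no loss in cost.
These guarantees do not imply Theorem~\ref{thm:main} when the bounds are large.
We know of no earlier proof of Theorem~\ref{thm:main} other than that
of~\cite{BKKNP}.

The outer loop of our algorithm comes from discrepancy theory. Bohus~\cite{B90},
building on the linear algebra method of Beck and Fiala~\cite{BF81}, bounded the
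discrepancy of a few permutations by cutting them into short blocks, preserving
the block sums, and reducing the number of fractional variables by a constant
factor in each round. Bansal and Nagarajan~\cite{BN16} carried out partial
coloring inside matroid polytopes. Closest to our loop, B\'erczi, Liu, Reis and
Tarnawski~\cite{BLRT26} use LP-based partial coloring to round a fractional basis
with logarithmic error on the weighted prefix sums of one ordering.

Lemma~\ref{lem:extreme} below is known. It follows from the theorem of Grandoni
and Zenklusen~\cite{GZ10} that a point on a $k$-dimensional face of a matroid
polytope has at most $2k$ fractional coordinates. We include a direct proof,
using the exchange step familiar from swap rounding~\cite{CVZ10}.

Two ideas are already present in~\cite{BKKNP}: making progress by a constant
factor per round, and charging an edge only near its endpoints and their least
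common ancestor. Our tokens express the second idea through the folklore identity
$x(\delta(S))=\sum_{v\in S}x(\delta(\{v\}))-2x(E(S))$. The scan is the usual
bottom-up way of cutting a tree into heavy pieces. Our contribution is to combine
these tools into a selection rule that makes the error analysis a statement about
a single round.

\section{Spanning Trees with Laminar Degree Bounds}\label{sec:tree}

This section proves Theorem~\ref{thm:main}. The algorithm maintains a point
$x\in P$, which is initially an optimal extreme point of~\eqref{lp}. It works in
rounds, and $F$ denotes the set of edges that are fractional in $x$ at the start
of the current round.

\begin{definition}
Each edge $uv\in F$ has four \emph{tokens}: a positive one placed at $\{u\}$, a
positive one placed at $\{v\}$, and two negative ones placed at $\{u,v\}$. A
token \emph{lies in} a set $S\subseteq V$ if its place is a subset of $S$.
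\end{definition}

While $F\ne\emptyset$, the algorithm performs a round consisting of two steps.
\begin{enumerate}
\item {\bf Select.} Start with $\kept=\emptyset$ and all tokens unmarked. Scan
the sets of $\lam$ in order of nondecreasing size. If at least $16$ unmarked
tokens lie in the current set, add that set to $\kept$ and mark all tokens that
lie in it.
\item {\bf Re-solve.} Compute an optimal extreme point $y$ of
\begin{equation}\label{lp2}
\min\,\{c^{\top}y : y\in P,\ \ y_e=x_e\ \text{ for }e\notin F,\ \
y(\delta(R))=x(\delta(R))\ \text{ for }R\in\kept\},
\end{equation}
and replace $x$ by $y$.
\end{enumerate}

When $F=\emptyset$, the point $x$ is an integral point of $P$, hence the
incidence vector of a spanning tree $T$, which we output. Since $x$ is itself
feasible for~\eqref{lp2}, no round increases the cost. Thus $T$ costs at most the
optimum of~\eqref{lp}. We first show that the algorithm stops after few rounds.

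\begin{lemma}\label{lem:extreme}
An extreme point of~\eqref{lp} has at most $2|\lam|$ fractional edges. An extreme
point of~\eqref{lp2} has at most $2|\kept|$.
\end{lemma}

\begin{proof}
Let $y$ be an extreme point of either program, and let $k$ be the number of cut
constraints in that program. Consider
\[
D=\{d\in\R^E : y+\varepsilon d\in P\text{ and }y-\varepsilon d\in P
\text{ for some }\varepsilon>0\}.
\]
This is a linear subspace because $P$ is convex. Its vectors vanish wherever $y$
is integral, because $P\subseteq[0,1]^E$. If $\dim D>k$, then some nonzero
$d\in D$ has $d(\delta(S))=0$ on all $k$ cuts. Both points $y\pm\varepsilon d$
are then feasible, which is impossible for an extreme point. So $\dim D\le k$.

Write $y$ as a convex combination of spanning trees with positive weights, and
let $e$ be fractional. Some tree $T_1$ of the combination contains $e$, and some
tree $T_2$ does not. The path in $T_2$ between the ends of $e$ has an edge $f$
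joining the two components of $T_1-e$. Then $T_1-e+f$ and $T_2-f+e$ are both
spanning trees. Shifting a small weight $\varepsilon$ from $T_1$ to $T_1-e+f$, or
from $T_2$ to $T_2-f+e$, shows that $y\pm\varepsilon(\chi_e-\chi_f)\in P$.

Thus for each fractional $e$, the space $D$ contains a vector $\chi_e-\chi_f$
with $f\ne e$. Some at most $k$ of these vectors span them all, and so their
supports cover every fractional edge. Each support has size two, so there are at
most $2k$ fractional edges.
\end{proof}

\begin{lemma}\label{lem:rounds}
The algorithm performs at most $\log_2(4n)$ rounds.
\end{lemma}

\begin{proof}
There are $4|F|$ tokens, and each set added to $\kept$ marks at least $16$ new
ones. Hence $|\kept|\le|F|/4$. By Lemma~\ref{lem:extreme}, a round therefore
leaves at most $|F|/2$ fractional edges, and initially there are at most
$2|\lam|<4n$. A nonempty $F$ has at least two edges, since $x(E)$ is an integer.
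So if round $r$ takes place, then $2\le 4n/2^{r-1}$, that is, $2^r\le4n$.
\end{proof}

\noindent{\bf Bounding the degree violation.}
It is enough to control what one round does to one cut.

\begin{lemma}\label{lem:key}
In every round, $|y(\delta(S))-x(\delta(S))|\le15$ for all $S\in\lam$.
\end{lemma}

The initial point satisfies $x(\delta(S))\le b(S)$. Summing over the rounds, and
using Lemma~\ref{lem:rounds}, gives $|T\cap\delta(S)|\le b(S)+15\log_2(4n)$, as
Theorem~\ref{thm:main} requires.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $z=y-x$. Then $z$ vanishes outside $F$, every $|z_e|$ is at most $1$, and
$z(\delta(R))=0$ for all $R\in\kept$. Give each positive token of $e$ the value
$z_e$ and each negative one the value $-z_e$. According as $e$ has zero, one or
two endpoints in a set $U$, its tokens lying in $U$ have total value $0$, $z_e$
or $2z_e-2z_e=0$. Hence
\begin{equation}\label{eq:value}
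\text{the tokens lying in $U$ have total value } z(\delta(U)).
\end{equation}

There is nothing to prove for $S\in\kept$. So let $S\notin\kept$, and consider
the moment at which $S$ is scanned. If a token lying in $S$ is marked, it also
lies in a previously selected set $R$. This set meets $S$ and is no larger than
$S$, so $R\subseteq S$ by laminarity. The marked tokens lying in $S$ are
therefore exactly the tokens lying in $R_1,\dots,R_p$, the maximal sets among the
subsets of $S$ selected so far (possibly $p=0$). These sets are disjoint, so
by~\eqref{eq:value} the marked tokens in $S$ have total value
$\sum_i z(\delta(R_i))=0$.

By~\eqref{eq:value} again, $z(\delta(S))$ is the total value of the unmarked
tokens in $S$. There are at most $15$ of them, since $S$ was not selected, and
each has absolute value at most $1$.
\end{proof}

\noindent{\bf Running time.}
One can separate over $P$ in polynomial time, so the ellipsoid method finds
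optimal extreme points of \eqref{lp} and~\eqref{lp2} in time polynomial in the
size of their data~\cite{GLS88}. That size stays polynomial. Indeed, if $q$ is a
common denominator of $x$, then $qy$ solves a nonsingular linear system with a
$0/1$ matrix and an integer right-hand side. By Cramer's rule, $y$ has a common
denominator of at most $q\cdot|E|!$. This completes the proof of
Theorem~\ref{thm:main}.

\section{Matroid Bases and Several Laminar Families}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $P$ now be the base polytope of $M$, and add the lower bounds to~\eqref{lp}.
This polytope also has a description with $0/1$ rows and integer right-hand
sides~\cite{E71}, and it admits polynomial time separation~\cite{GLS88}.
Lemma~\ref{lem:extreme} still holds, for two reasons. First, a direction with
$d(\delta(S))=0$ respects both bounds on $S$. Second, the exchange in its proof
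is available in every matroid~\cite{B69}: for bases $B_1,B_2$ and
$e\in B_1\setminus B_2$, there is an $f\in B_2\setminus B_1$ such that $B_1-e+f$
and $B_2-f+e$ are bases.

Run Select separately on each of the $h$ families, with fresh tokens and with
threshold $16h$ in place of $16$. Let $\kept$ consist of all the selected sets.
Then $|\kept|\le h\cdot4|F|/(16h)=|F|/4$. Since $|\lam|<2hn$, the proof of
Lemma~\ref{lem:rounds} gives at most $\log_2(4hn)$ rounds. The proof of
Lemma~\ref{lem:key}, applied to each family, shows that a round moves each cut by
at most $16h-1$ in either direction. The arguments for cost and running time are
unchanged.
\end{proof}

\end{document}
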